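\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\calc}{\mathbf{calc}}
\newcommand{\Ger}{\mathbf{Ger}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\tA}{\widetilde A}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}

\title[Functorial formality for flat Lie algebroids]{Functorial formality theorems for the Hochschild calculus of a flat Lie algebroid}
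\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the polydifferential operators and the Hochschild chains of a Lie algebroid form a formal homotopy calculus, over any field of characteristic zero. This contains the cyclic version of Tsygan's formality conjecture for Lie algebroids. The quasi-isomorphisms use no connection and are functorial for all morphisms of Lie--Rinehart pairs. The rank may be infinite: the theorem for cochains, and for a bimodule representing the chains, needs only flatness, and an example shows that flatness cannot be omitted. We extend the results to differential graded Lie algebroids and apply them to the quantization of Poisson Lie algebroids.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Deformation quantization along a foliation, a boundary or a Lie algebra action is governed by the polydifferential operators and the Hochschild chains of a Lie algebroid. Calaque \cite{C} showed that the operators form a formal differential graded Lie algebra (DGLA). Calaque, Dolgushev and Halbout \cite{CDH} showed, for smooth and for holomorphic Lie algebroids, that the chains form a formal module over it. Their proof globalizes the morphisms of Kontsevich \cite{K} and Shoikhet \cite{Sh}. It requires finite rank and the choice of a connection, and its output is functorial for isomorphisms that preserve the connection. It does not treat the cup product, the contraction or Connes' operator. The cyclic statement is singled out in \cite{CDH} as a step towards an algebraic index theorem.

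Later work went in three directions. For locally free Lie algebroids of finite rank, Calaque and Van den Bergh \cite{CV} proved formality of the cochains as a homotopy Gerstenhaber algebra. Calaque, Rossi and Van den Bergh \cite{CRV} extended the theorem of \cite{CDH} to ringed sites over fields containing $\mathbb R$, and obtained an isomorphism of precalculi in the derived category; a precalculus does not include Connes' operator. For the tangent algebroid of a manifold or a smooth variety, cyclic formality is due to Willwacher \cite{W1}, and formality of the whole homotopy calculus to Dolgushev, Tamarkin and Tsygan \cite{DTT1,DTT2}; see also \cite{W2}. Finally, Liao, Sti\'enon and Xu treated the cochains of Lie pairs \cite{LSX1}. For the tangent algebroid of a differential graded (DG) manifold they recently proved $L_\infty$-formality of cochains and chains, together with an isomorphism of calculi in cohomology \cite{LSX2}.

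Here we prove formality of the whole homotopy calculus for Lie algebroids of any rank, DG or not, over an arbitrary sheaf of commutative algebras and with coefficients in a representation. The construction is strictly functorial for all morphisms of Lie--Rinehart pairs, invertible or not. Its basic form, theorem \ref{main}, concerns the cochains and a bimodule that represents the chains, and assumes only flatness. Dualizing gives theorem \ref{chains} for the chains themselves, under a projectivity assumption that holds in all the geometric cases above.

The one deep result we use is the formality of the Kontsevich--Soibelman operad \cite{KS}. For cochains we follow \cite{DTT1}: the coalgebra $\Xi$ and the proof of lemma \ref{twist} come from that paper, and we check that flatness can replace regularity. For chains, \cite{DTT2} uses a Morita equivalence between differential operators on forms and on functions, which depends on finite rank. We show instead that the representing bimodule is induced from a subalgebra concentrated in nonpositive degrees (proposition \ref{induced}). This makes it rigid enough to produce a canonical quasi-isomorphism.

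Section 1 sets up the algebraic structures. Section 2 states the theorems and gives a counterexample without flatness. The resolutions are built in section 3. Section 4 completes the proofs and discusses quantization. Section 5 deals with DG Lie algebroids, and section 6 with some questions that remain open here.

\subsection*{Notations}
The ground field $k$ has characteristic zero, and $\otimes$ means $\otimes_k$. Differentials have degree $+1$. We place $n$-vector fields and $n$-differential operators in degree $n$, so that brackets have degree $-1$, and we place $n$-forms and $n$-chains in degree $-n$. The de Rham differential is regarded as an operation, never as the differential of a complex. All sheaves live on a topological space $X$, which may be a point. For bar and cobar constructions and twisting morphisms we refer to \cite{LV}. The Koszul dual cooperad of a quadratic operad $\mathbf O$ is written $\mathbf O^\vee$.

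\section{Algebraic structures attached to a flat Lie algebroid}

\subsection{Lie algebroids and their enveloping algebras}

\begin{dfn}
A \emph{Lie algebroid} $(A,E)$ consists of a sheaf $A$ of unital commutative $k$-algebras and an $A$-module $E$ which is also a sheaf of $k$-Lie algebras acting on $A$ by derivations, with
\[
(fx)(g)=f\,x(g),\qquad [x,fy]=f[x,y]+x(f)y\qquad (f,g\in A,\ x,y\in E).
\]
A \emph{morphism} is a pair of $k$-linear maps $A\to A'$, $E\to E'$ preserving the unit and these four operations. We call $(A,E)$ \emph{flat} if $E$ is flat over $A$, and \emph{abelian} if the bracket and the action on $A$ vanish.
\end{dfn}

\noindent{\bf Examples.} Smooth and holomorphic Lie algebroids are flat, and their anchors are morphisms. Any Lie algebra $\mg$ acting on $A$ by derivations defines a flat Lie algebroid $(A,A\otimes\mg)$. When $X$ is a point we recover Lie--Rinehart algebras \cite{R}.

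\medskip

Let $U=U(A,E)$ be the enveloping algebra, with its filtration $F_pU$ by order and its coproduct $U\to U\otimes_AU$; see \cite[section 1]{CDH}. Let $U_+$ be the left ideal of elements annihilating $1\in A$. Tensor products over $A$ use left multiplication on $U$. The one exception is the induced module $\Ind W=U\otimes_AW$, which uses right multiplication.

Rinehart \cite{R} proved the next statement for projective $E$. We include the flat case for completeness.

\begin{prop}\label{pbw}
If $E$ is flat, then $\Sym_AE\to\gr U$ is an isomorphism. In particular $U$ is flat over $A$ on both sides.
\end{prop}

\begin{proof}
We may take $X$ to be a point. For $E=A\otimes\mg$ we have $U=A\otimes U(\mg)$, and the claim is classical. The functor $\mg\mapsto A\otimes\mg$ is left adjoint to forgetting the $A$-module structure. It therefore gives a simplicial Lie algebroid $E_n=A^{\otimes(n+1)}\otimes E$, whose underlying simplicial module is the bar resolution of $E$. By flatness, $\Sym^p_AE_\bullet$ resolves $\Sym^p_AE$. The exact sequences
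\[
0\to F_{p-1}U(A,E_\bullet)\to F_pU(A,E_\bullet)\to \Sym^p_AE_\bullet\to0
\]
thus remain exact on $\pi_0$. Finally $\pi_0U(A,E_\bullet)=U$, since both are the quotient of $U(A,E_0)$ by the ideal generated by $\ker(E_0\to E)$.
\end{proof}

\subsection{Homotopy calculi}

A \emph{calculus} is a Gerstenhaber algebra $V$ together with a graded space $W$, an action $a\mapsto i_a$ of the commutative algebra $V$ on $W$, and an operator $\de$ of degree $-1$ on $W$, such that
\[
\de^2=0,\qquad [i_a,l_b]=i_{[a,b]},\qquad\text{where } l_b=[\de,i_b].
\]
Units are not part of the structure. Let $\calc$ be the corresponding two-coloured operad. We write $\calc(n)=\Ger(n)$ for the operations on $V$ and $\calc(n,1)$ for those with one argument in $W$, and similarly for other operads.

Let $\Lie\subset\Ger$ be the suboperad generated by the bracket. For a graded space $V$ put $\mg=\Lie(V)$, and let $l\mg$ be a copy of $\mg[1]$. Then
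\begin{equation}\label{free}
\Ger(V)=\Sym^{\ge1}\mg,\qquad
\bigoplus_n\calc(n,1)\otimes_{S_n}V^{\otimes n}=\Sym(\mg\oplus l\mg)\otimes k[\de]/(\de^2).
\end{equation}
This is \cite[section 2.1]{DTT2} combined with symmetrization of the products of the $l_a$. Both identifications are isomorphisms of right $\Lie$-modules.

Let $\bR\subset\calc$ be the suboperad generated by the bracket, $l$ and $\de$. It governs a Lie algebra, a module, and a square-zero operator commuting with the action.

\begin{thm}[Kontsevich--Soibelman]\label{KS}
There is a two-coloured DG operad $\KS$ with the following properties.
\begin{enumerate}
\item It acts on the normalized Hochschild cochains and chains of every unital algebra. Its operations are universal linear combinations of composites of cyclic permutations and of substitutions of the given cochains, the product and the unit.
\item The cup product, the Gerstenhaber bracket, the contraction $I$, the Lie derivative $L$ and Connes' operator $B$ are cocycles of $\KS$. Their classes define an isomorphism $\calc\cong H(\KS)$. The bracket, $L$ and $B$ define a morphism $\bR\to\KS$.
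\item $\KS(n)$ lies in degrees $\ge1-n$, and $\KS(n,1)$ in degrees $\ge-1-n$.
\item $\KS$ is formal.
\end{enumerate}
\end{thm}

See \cite[section 11]{KS} and \cite[section 4]{DTT2}. The comparison of $\KS$ with little discs on a cylinder, which is only sketched in \cite{KS}, is completed in \cite{W2}. That paper is written over $\mathbb R$; apart from theorem \ref{KS}, our arguments use only that $k$ has characteristic zero.

Let $\bP\to\calc$ be the cobar-bar resolution. It lies in degrees $\le0$. A \emph{homotopy calculus} is a $\bP$-algebra, and a \emph{homotopy Gerstenhaber algebra} is an algebra over the one-coloured part $\{\bP(n)\}$. Theorem \ref{KS} provides a quasi-isomorphism $\alpha:\bP\to\KS$ inducing the isomorphism in (2).

The operad $\bP$ contains the cobar construction $\bR_\infty$ of $\bR^\vee$. The generators of $\bR_\infty$ are the $L_\infty$-brackets $\lambda_n\in\bP(n)$, of degree $3-2n$, and symmetric operations $\lambda_{n,r}\in\bP(n,1)$ with $(n,r)\ne(0,0)$, of degree $1-2n-2r$. The series $\sum_ru^r\lambda_{n,r}$ make $W[[u]]$ an $L_\infty$-module, where $u$ has degree $2$. The following normalization is essentially that of \cite[section 5]{DTT2}.

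\begin{lem}\label{gauge}
One can choose $\alpha$ so that its restriction to $\bR_\infty$ is the composite $\bR_\infty\to\bR\to\KS$.
\end{lem}

\begin{proof}
By the degree bounds, $\alpha$ kills $\lambda_n$ for $n\ge3$ and $\lambda_{n,r}$ for $n+2r\ge3$. It also sends $\lambda_2$ to the bracket and $\lambda_{0,1}$ to $B$. Moreover $\alpha(\lambda_{1,0})=L+\pa\psi$ for some $\psi$.

View $\alpha$ as a Maurer--Cartan element of the convolution DGLA of maps from the bar construction of $\calc$ to $\KS$. Let $\xi$ be an element of degree $0$ supported in arity $(1,1)$. Its adjoint action raises the arity, so the gauge transformation $e^\xi$ is defined. It changes the images of the generators of $\calc$ only by coboundaries. The value $\xi(l)\in\KS(1,1)^{-2}$ can be prescribed freely, and with $\xi(l)=\pm\psi$ we obtain $\alpha(\lambda_{1,0})=L$.

Now $\alpha(\lambda_{2,0})$ is a symmetric cocycle of degree $-3$ in $\KS(2,1)$, and there are no coboundaries in this degree. By (\ref{free}), $\calc(2,1)^{-3}$ has the basis $\de l_al_b$, $\de l_bl_a$, so its symmetric part is spanned by $\de l_{[a,b]}$. Hence $\alpha(\lambda_{2,0})$ is a multiple of $BL_{[a,b]}$.

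Apply a second gauge transformation, with $\xi(l)=tBL$. It fixes $\alpha(\lambda_{1,0})$. It changes $\alpha(\lambda_{2,0})$ by $\pm t$ times the Chevalley--Eilenberg coboundary of the equivariant cochain $a\mapsto BL_a$. For any equivariant $1$-cochain $c$ we have, with Koszul signs understood,
\begin{equation}\label{CE}
(dc)(a,b)=a\cdot c(b)-b\cdot c(a)-c([a,b])=c([a,b]).
\end{equation}
So a suitable $t\in k$ gives $\alpha(\lambda_{2,0})=0$.
\end{proof}

We fix such an $\alpha$. This is the only choice made in the paper, and it does not depend on the Lie algebroid.

For a homotopy Gerstenhaber algebra $V$, let $Y(V)$ be its enveloping algebra for $\bP$. This is the unital DG algebra whose left modules are the complexes $W$ that extend $V$ to a homotopy calculus $(V,W)$.

\subsection{The two calculi of a Lie algebroid}\label{two}

Let $T=\bigwedge_AE$ be the Gerstenhaber algebra of polyvector fields. For a left $U$-module $M$, the forms $\Om(M)=\cHom_A(T,M)$ make up a calculus $(T,\Om(M))$, with $\de$ the de Rham differential. We have
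\[
\Om(M)=\cHom_U(K_T,M),\qquad K_T=\Ind T,
\]
where $K_T$ has zero differential. The operations on forms are transposed from $U$-linear operators on $K_T$:
\begin{equation}\label{KT}
\begin{aligned}
(v\otimes\gamma)\cdot i_\beta&=\pm\, v\otimes\beta\wedge\gamma,\\
(v\otimes x_1\cdots x_n)\cdot\de&=\sum_j\pm\, vx_j\otimes x_1\cdots\widehat{x_j}\cdots x_n\\
&\quad+\sum_{j<m}\pm\, v\otimes[x_j,x_m]\,x_1\cdots\widehat{x_j}\cdots\widehat{x_m}\cdots x_n.
\end{aligned}
\end{equation}
The second is the differential of Rinehart's complex \cite{R}. Thus $K_T$ is a $(U,Y(T))$-bimodule.

On the Hochschild side we use the normalized spaces
\[
D^n=U_+^{\otimes_An},\qquad K_D^n=U\otimes_AU_+^{\otimes_An}\qquad(n\ge0),
\]
on which $U$ acts from the left through the coproduct. Letting each tensor factor act on $A$, we get evaluation maps from $D$ to the Hochschild cochains of $A$, and from $K_D$ to the $k$-linear maps from Hochschild chains of $A$ to $A$. On the latter $U$ acts by postcomposition, while the Hochschild boundary and the operations of $\KS$ act on the right by precomposition.

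Substitutions and cyclic permutations are given by formulas in the product and coproduct of $U$ \cite[section 1]{CDH}. So all these operations are defined on $D$ and $K_D$ for every Lie algebroid, functorially.

They also satisfy the same identities as for Hochschild complexes. This is clear when evaluation is injective. In general we pass to stalks and write $(A,E)$ as a quotient of $(A',A'\otimes\mg)$. Here $\mg$ is the $k$-Lie algebra $E$, and $A'=A\otimes\Sym(U(\mg)\otimes V)$ with $\dim V=\infty$. For this algebroid, evaluation of $A'\otimes U(\mg)^{\otimes n}$ on $n$ independent vectors of $V$ is already injective.

Hence $D$ is a homotopy Gerstenhaber algebra and $K_D$ is a DG $(U,Y(D))$-bimodule.

\begin{dfn}
The complex of \emph{Hochschild $E$-chains with coefficients in $M$} is $C(M)=\cHom_U(K_D,M)$. The homotopy calculus $(D,C(M))$ is the \emph{Hochschild calculus} of $(A,E,M)$.
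\end{dfn}

A polyjet is $U$-linear exactly when it is flat for the Grothendieck connection. So $C(A)$ is the normalized form of the complex of $E$-chains in \cite{CDH}. Related complexes with coefficients occur in the cyclic theory of Hopf algebroids \cite{KP,Ko}.

Both $K_T$ and $K_D$ vanish in negative degrees and equal $U$ in degree $0$. In both of them
\begin{equation}\label{deg0}
v\cdot i_f=vf,\qquad v\cdot l_x=vx\qquad(v\in U,\ f\in A,\ x\in E).
\end{equation}

\section{The formality theorem for the Hochschild calculus}

\subsection{The Hochschild--Kostant--Rosenberg maps}

Let $\mathcal V:T\to D$ send $x_1\wedge\dots\wedge x_n$ to the antisymmetrization of $x_1\cup\dots\cup x_n$, with the factor $1/n!$. We use the same letter for the map
\[
\mathcal V:K_T\to K_D,\qquad v\cdot1\cdot i_\gamma\mapsto v\cdot1\cdot I_{\mathcal V(\gamma)}.
\]

\begin{prop}\label{hkr}
If $E$ is flat, then both maps $\mathcal V$ are quasi-isomorphisms, and so is the inclusion of $D$ in the unnormalized complex. If $E$ is a direct summand of a free $A$-module, these maps are homotopy equivalences, over $A$ for cochains and over $U$ for $K_T\to K_D$.
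\end{prop}

\begin{proof}
The complex $D$ is the reduced cobar complex of the $A$-coalgebra $U$. Suppose first that this coalgebra is $\Sym_AE$. In polynomial degree $p$, the two maps of cochain complexes are obtained by applying $(-\otimes E^{\otimes_Ap})_{S_p}$ to fixed maps of complexes of $k[S_p]$-modules. These are quasi-isomorphisms by the classical case $A=k$, hence homotopy equivalences. The flat case follows by filtering by total order and using proposition \ref{pbw}.

If $E$ is a summand of $A\otimes V$, symmetrization gives a coalgebra map $\Sym_AE\to A\otimes\Sym V\to U$. It is an isomorphism by proposition \ref{pbw}, so the first case applies.

Finally, $v\otimes P\mapsto v\cdot1\cdot I_P=\pm v\cdot(1\otimes P)$ is a $U$-linear chain map $\Ind D\to K_D$. It is an isomorphism, as one sees by filtering by the order of the first factor. Since $\Ind$ is exact, the assertions about $K_D$ follow.
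\end{proof}

\subsection{Formality of the calculus}

\begin{thm}\label{main}
To every flat Lie algebroid $(A,E)$ one can assign a sheaf $G$ of homotopy Gerstenhaber algebras, a sheaf $Q$ of DG $(U,Y(G))$-bimodules, and quasi-isomorphisms
\begin{equation}\label{diag}
T\longleftarrow G\longrightarrow D,\qquad\qquad K_T\longleftarrow Q\longrightarrow K_D.
\end{equation}
The first two are strict morphisms of homotopy Gerstenhaber algebras, and the last two are morphisms of $(U,Y(G))$-bimodules. On cohomology sheaves they induce the maps $\mathcal V$. All terms and arrows are strictly functorial for all morphisms of flat Lie algebroids, and commute with inverse images along continuous maps.
\end{thm}

\begin{thm}\label{chains}
Let $M$ be a left $U$-module. Assume one of the following:
\begin{enumerate}
\item[(i)] $E$ is locally free of finite rank;
\item[(ii)] $E$ is locally a direct summand of a free module, of any rank, and $X$ has a basis of open sets on which $M$ has no higher cohomology.
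\end{enumerate}
Then there are a sheaf of homotopy calculi $(G,N)$ and quasi-isomorphisms of $Y(G)$-modules
\[
\Om(M)\longrightarrow N\longleftarrow C(M).
\]
They are covariant in $M$ and contravariant in $(A,E)$ under restriction of scalars. In particular, the homotopy calculi $(T,\Om(M))$ and $(D,C(M))$ are quasi-isomorphic.
\end{thm}

When $X$ is a point, condition (ii) just says that $E$ is projective. Both theorems are proved in section 4. Restricting to $\bR_\infty$ and using lemma \ref{gauge}, we obtain the cyclic form of Tsygan's conjecture \cite{Ts} for Lie algebroids.

\begin{cor}\label{cyclic}
Under the assumptions of theorem \ref{chains}, the arrows $T\leftarrow G\to D$ are $L_\infty$-quasi-isomorphisms for the usual DGLA structures on $T$ and $D$. The arrows
\[
(\Om(M)[[u]],u\de)\longrightarrow N[[u]]\longleftarrow(C(M)[[u]],b+uB)
\]
are $u$-linear morphisms of $L_\infty$-modules over $G$ and are quasi-isomorphisms modulo $u$. Here $b$ is the Hochschild boundary, and the outer terms carry the usual actions $l$ and $L$. \qed
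\end{cor}

Take $u=0$ and $M=A$, and pass to unnormalized complexes by proposition \ref{hkr}. This recovers the smooth and the holomorphic formality theorems of \cite{CDH}. The equivariant version in \cite{CDH} assumes an invariant connection, and functoriality removes this assumption.

\begin{cor}
Let any group act on $(X,A,E)$, and compatibly on $M$. Then the quasi-isomorphisms of theorems \ref{main} and \ref{chains} are equivariant. \qed
\end{cor}

\subsection{Flatness cannot be omitted}

\begin{prop}
There is a Lie--Rinehart algebra $(A,E)$ with $\dim_kA=\dim_kE=4$ for which the complexes $T$ and $D$ are not quasi-isomorphic.
\end{prop}

\begin{proof}
Let $\mg$ be the Heisenberg algebra, with basis $p,q,r$ and $[p,q]=r$. Let $A=k\oplus\mg^*$ be the square-zero extension, with the coadjoint action. The kernel of the pairing $\mg^*\otimes\mg\to k$ is an $A$-submodule and a Lie ideal of $A\otimes\mg$, and it acts trivially on $A$. The quotient is a Lie--Rinehart algebra $E=\mg\oplus kz$, in which $\phi x=\langle\phi,x\rangle z$ for $\phi\in\mg^*$ and $x\in\mg$.

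Let $\phi$ be the element of the dual basis corresponding to $r$. Then $\phi p=\phi q=0$, so in $U$
\[
0=p(\phi q)-(\phi p)q=p(\phi)\,q=-z.
\]
Hence $U$ is the quotient of $A\otimes U(\mg)$ by the ideal $\mg^*\otimes U(\mg)_+$. It follows that $D^n=U(\mg)_+^{\otimes n}$ for $n\ge1$, and $H^1(D)=\mg$. This space has dimension $3$, while $T^1=E$ has dimension $4$.
\end{proof}

\section{The resolutions}

From now on $E$ is flat. The constructions below use only tensor products, colimits and kernels. They are therefore functorial and commute with inverse images, in particular with stalks. In the proofs we take $X$ to be a point.

\subsection{The algebra $G$}

The Koszul bar construction $\Ger^\vee(T)$ is spanned by symmetric products of \emph{words} $\langle t_1,\dots,t_r\rangle$. These are elements of the cofree Lie coalgebra on \emph{letters} $t_j\in T$. A product of $p$ words with $n$ letters in total has degree $\sum|t_j|+2-n-p$. The differential is $d_\wedge+d_{[\,,\,]}$. Here $d_\wedge$ multiplies two letters of one word, and $d_{[\,,\,]}$ merges two words by bracketing a letter of each.

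Consider letters in $A$ or $E$ only, and call the number of letters from $E$ the \emph{weight}. Let $\mh=\mh_0\oplus\mh_1$ be spanned by the words of weight $0$ and $1$. As in \cite{DTT1}, let $\Xi$ be the span of all products of words from $\mh$. The map $d_\wedge$ and the cobracket preserve the weight, and $d_{[\,,\,]}$ lowers it by one. Hence $\Xi$ is a DG subcoalgebra of $\Ger^\vee(T)$.

Let $G$ be the cobar construction of $\Xi$ for the canonical twisting morphism $\kappa:\Ger^\vee\to\bP$, and put $Y=Y(G)$. As graded spaces,
\[
G=\bigoplus_n\bP(n)\otimes_{S_n}\Xi^{\otimes n},\qquad
Y=\bigoplus_n\bP(n,1)\otimes_{S_n}\Xi^{\otimes n}.
\]
Let $\tau:\Xi\to A\oplus E[-1]$ be the projection onto single letters. Its target lies in both $T$ and $D$.

\begin{lem}[cf.\ \cite{DTT1}]\label{twist}
The map $\tau$ extends to morphisms of homotopy Gerstenhaber algebras $G\to T$ and $G\to D$.
\end{lem}

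\begin{proof}
For $T$ this holds because $\Xi$ is a DG subcoalgebra of the bar construction. For $D$, each monomial $w\in\Xi$ with $n\ge2$ letters indexes an operation, through $\kappa$. Let $m(w)\in D$ be its value on the letters of $w$. The Maurer--Cartan equation for $\tau$ says that $m(w)$ is the product or the bracket of $T$ when $n=2$, and is zero when $n\ge3$.

If $w$ has $p$ words and weight $e\le p$, then $m(w)$ has degree $e+3-n-p\le3-n$. For $n=2$ the claim holds in cohomology, and $D$ has no coboundaries in degrees $\le1$. For $n\ge4$ the degree is negative. For $n=3$ only the case $e=p$ remains, with values in $A$. We have $m(\langle x\rangle\langle y\rangle\langle z\rangle)=0$ by lemma \ref{gauge}. By theorem \ref{KS}(1),
\[
m\langle x,f,g\rangle=c_1f\,x(g)+c_2\,g\,x(f),\qquad
m(\langle x,f\rangle\langle y\rangle)=c_3\,y(x(f))+c_4\,x(y(f)),
\]
where the constants depend only on $\alpha$.

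The homotopy relation attached to $\langle x,f,g,h\rangle$ reads
\[
m\langle x,f,g\rangle h-m\langle fx,g,h\rangle+m\langle x,fg,h\rangle-m\langle x,f,gh\rangle=0,
\]
that is, $c_2\,gh\,x(f)=c_1fg\,x(h)$. The relation attached to $\langle x,f\rangle\langle y\rangle\langle z\rangle$ says that $y\mapsto m(\langle-,-\rangle\langle y\rangle)$ is a $1$-cocycle of the Lie algebra $E$ with values in $\Hom(E\otimes A,A)$. This cochain is equivariant, so by (\ref{CE}) it vanishes on $[E,E]$. Taking for $E$ the derivations of a polynomial algebra, we conclude that all four constants are zero.
\end{proof}

\subsection{The cohomology of $G$}

The weight defines increasing filtrations of $G$ and $Y$, which are exhaustive and bounded below. The associated graded objects are the algebras $G$ and $Y$ of the abelian Lie algebroid with the same underlying module. We therefore study the abelian case first.

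Let $E$ be abelian. Let $S=\Sym^{\ge1}\mh$ be the commutative cobar construction of the DG Lie coalgebra $\mh$, and give it the zero bracket. Its enveloping algebra for strict calculi is
\[
Y_S=\Sym(\mh\oplus l\mh)\otimes k[\de]/(\de^2),\qquad[\de,h]=l_h.
\]
The projection $\Xi\to\mh$ induces morphisms $G\to S$ and $Y\to Y_S$. The map $G\to T$ and the action of $Y$ on $K_T$ factor through them.

\begin{lem}\label{ab}
For abelian $E$, the maps $G\to S$ and $Y\to Y_S$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
Filter all four complexes by the total number of letters minus the total number of words. This number is nonnegative. It is lowered by $d_\wedge$ and by every term of the cobar differential that involves a cobracket. So the associated graded complexes of $G$ and $Y$ are the two colours of the twisted composite $\bP\circ_\kappa\Lie^\vee\circ\mh$, where $\mh$ now has zero differential.

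For a fixed number of words the filtration by arity in $\bP$ is finite, so we may replace $\bP$ by $\calc$. By (\ref{free}) we then obtain $\Sym^{\ge1}\mg$ and $\Sym(\mg\oplus l\mg)\otimes k[\de]/(\de^2)$, with $\mg=\Lie\circ_\kappa\Lie^\vee\circ\mh$. Since $\Lie$ is Koszul, $\mg\to\mh$ is a quasi-isomorphism.
\end{proof}

Put $\tA=\Sym\mh_0\subset k\oplus S$, a DG algebra in degrees $\le0$. Let $A_+\cong k\times A$ be $A$ with a new unit adjoined. The part of $S$ of weight $p\ge1$ is $\tA\otimes\Sym^p\mh_1$.

\begin{lem}\label{F}
For abelian $E$, the maps $\tA\to A_+$ and $S\to T$ are quasi-isomorphisms. The complex $F=A\otimes_{\tA}(\tA\otimes\mh_1)$ is a bounded above free resolution of the $A$-module $E[-1]$.
\end{lem}

\begin{proof}
In weights $0$ and $1$, the algebra $S$ coincides with the cobar-bar resolution of the nonunital commutative algebra $T$. Hence $\tA\to A_+$ and $\tA\otimes\mh_1\to E[-1]$ are quasi-isomorphisms.

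The $\tA$-module $\tA\otimes\Sym^p\mh_1$ is semifree, because its generators are bounded above in degree. So it maps quasi-isomorphically to its base change $\Sym^p_{A_+}(A_+\otimes\mh_1)$. For $p=1$ this shows that $A_+\otimes\mh_1$ is a free resolution of $E[-1]$ over $A_+$. Projecting to the factor $A$ gives the claim about $F$. Since $E$ is flat over $A_+$, the $p$-th symmetric power of this resolution resolves $\Sym^p_A(E[-1])=T^p$.
\end{proof}

\begin{prop}\label{G}
For every flat $E$, the maps $G\to T$ and $G\to D$ are quasi-isomorphisms. The resulting map $T\to H(D)$ is induced by $\mathcal V$.
\end{prop}

\begin{proof}
For $G\to T$, filter by weight and apply lemmas \ref{ab} and \ref{F}. The composite $T\cong H(G)\to H(D)$ is multiplicative and is the identity on $A$ and $E$. So it is induced by $\mathcal V$, and proposition \ref{hkr} applies.
\end{proof}

\subsection{$K_T$ as an induced module}

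Let $Y_0\subset Y$ be the DG subalgebra of weight $0$; it is the algebra $Y$ of the Lie algebroid $(A,0)$. It lies in degrees $\le0$. By lemmas \ref{ab} and \ref{F} we have $H^0(Y_0)=A_+$, where $f\in A$ corresponds to $i_f$. Thus $A$ is a right $Y_0$-module. By (\ref{deg0}), the inclusion $A\subset U=K_T^0$ is $Y_0$-linear.

\begin{prop}\label{induced}
The map $A\otimes^{\mathbb L}_{Y_0}Y\to K_T$ is a quasi-isomorphism of right $Y$-modules.
\end{prop}

\begin{proof}
Compute the source by the two-sided bar construction and filter it by weight. Filter $K_T$ by the order in $U$ plus the degree in $T$. By (\ref{KT}), the operator $\de$ preserves this filtration and $i_\beta$ raises it by at most $|\beta|$. So the map is filtered. By (\ref{KT}) and proposition \ref{pbw}, $\gr K_T$ is the module $K_T$ of the abelian Lie algebroid. We may therefore assume that $E$ is abelian.

By lemma \ref{ab} we may then replace $Y_0\subset Y$ by $Y_{S,0}\subset Y_S$, where $Y_{S,0}$ is the part of weight $0$. As a left $Y_{S,0}$-module,
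\[
Y_S=Y_{S,0}\otimes\Sym(\mh_1\oplus l\mh_1).
\]
In each weight the generators are bounded above in degree. So this module is semifree, and the derived tensor product is the ordinary one. Since $l\mh_0$ acts on $A$ by zero, the differential of $Y_S$ gives
\[
A\otimes_{Y_{S,0}}Y_S=\Sym_A(F\oplus F[1])
\]
as complexes.

On the other side $K_T=\Sym_A(E[-1]\oplus E)$. The operators $i_x$ and $l_x$ act on it, up to sign, as multiplication by the two copies of $x$. Our map is thus induced by the resolution $F\to E[-1]$. It is a quasi-isomorphism because $E$ is flat.
\end{proof}

\subsection{The bimodule $Q$}

Start with the free bimodule $Q_0=U\otimes Y$ and the map $\pi_T:Q_0\to K_T$, $v\otimes y\mapsto v\cdot1\cdot y$. Suppose that $\pi_T:Q_j\to K_T$ has been defined. Let $Z_j\subset Q_j$ be the graded sheaf of cocycles of degree $\le0$ that are killed by $\pi_T$. Put
\[
Q_{j+1}=\operatorname{Cone}(U\otimes Z_j\otimes Y\to Q_j),
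\]
and extend $\pi_T$ by zero on the new summand. Let $Q=\bigcup_jQ_j$. By construction $\pi_T:Q\to K_T$ is a morphism of DG bimodules, and
\begin{equation}\label{Q0}
H^{<0}(Q)=0,\qquad H^0(\pi_T):H^0(Q)\xrightarrow{\ \sim\ }U.
\end{equation}

As a graded bimodule, $Q$ is freely generated by $1\otimes1$ and by the sheaves $Z_j[1]$, which lie in negative degrees. Define a map of graded bimodules
\[
\pi_D:Q\to K_D,\qquad1\otimes1\mapsto1,\qquad Z_j[1]\mapsto0.
\]
The bimodule $Q$ and both maps are functorial in $(A,E)$. It remains to see that $\pi_D$ is a chain map and that both maps are quasi-isomorphisms.

\section{Proofs of the formality theorems and an application}

\subsection{Proof of theorem \ref{main}}

The statements about $G$ are lemma \ref{twist} and proposition \ref{G}. What remains can be checked on stalks, so let $X$ be a point. We work in the derived category $\mathcal D(Y)$ of right $Y$-modules.

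\begin{lem}\label{rigid}
Let $W$ be a right DG $Y$-module with $H^{<0}(W)=0$.
\begin{enumerate}
\item Evaluation at $1$ identifies $\Hom_{\mathcal D(Y)}(K_T,W)$ with $\{w\in H^0(W):w\cdot i_1=w\}$.
\item A morphism $Q\to W$ in $\mathcal D(Y)$ that vanishes on $H^0$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By proposition \ref{induced} the space in question is $\Hom_{\mathcal D(Y_0)}(A,W)$. Since $Y_0$ lies in degrees $\le0$, truncation identifies it with $\Hom_{A_+}(A,H^0(W))$.

(2) Such a morphism vanishes on the free module $Q_0$, so it factors through $Q/Q_0$. This quotient is semifree over $Y$, on generators of degree $\le-1$. Hence $\Hom_Y(Q/Q_0,W)$ is the limit of a tower of surjections, starting from $0$, whose kernels have cohomology in degrees $\ge1$. By the Milnor sequence its $H^0$ vanishes.
\end{proof}

\emph{The map $\pi_T$ is a quasi-isomorphism.} By (\ref{Q0}) and part (1) there is $\sigma:K_T\to Q$ in $\mathcal D(Y)$ sending $1$ to the class of $1\otimes1$. Part (1) also gives $\pi_T\sigma=\mathrm{id}$. Since $H^0(\pi_T)$ is bijective, $\sigma\pi_T$ is the identity on $H^0(Q)$. By part (2), $\sigma\pi_T=\mathrm{id}$.

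\emph{The map $\pi_D$ is a chain map.} We have $H^0(K_D)=K_D^0=U$. By part (1) there is $\theta:K_T\to K_D$ in $\mathcal D(Y)$ with $\theta(1)=1$. By (\ref{deg0}), the map $H^0(\theta):U\to U$ commutes with right multiplication by $A$ and by $E$. It is therefore the identity.

Since $Q$ is semifree over $Y$, the morphism $\theta\pi_T$ is represented by a $Y$-linear chain map $\varphi:Q\to K_D$. We have just seen that $\varphi(v\otimes1)=v$. The remaining $Y$-generators $U\otimes Z_j[1]$ have negative degree, so $\varphi$ kills them. Hence $\varphi=\pi_D$.

\emph{The map $\pi_D$ is a quasi-isomorphism.} The map $H(\pi_D)H(\pi_T)^{-1}$ is $U$-linear, commutes with contractions and sends $1$ to $1$. By proposition \ref{G} it sends $v\cdot1\cdot i_\gamma$ to the class of $v\cdot1\cdot I_{\mathcal V(\gamma)}$. So it is induced by $\mathcal V$, and proposition \ref{hkr} finishes the proof. \qed

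\subsection{Proof of theorem \ref{chains}}

Let $M\to J$ be the Godement resolution. Put $N=\cHom_U(Q,J)$, which is a left $Y$-module. The required maps are the composites
\[
\Om(M)\to\Om(J)\xrightarrow{\ \pi_T^*\ }N,\qquad C(M)\to C(J)\xrightarrow{\ \pi_D^*\ }N.
\]
They are $Y$-linear and have the stated functoriality.

The stalks of $E$ are projective. So the stalks of $K_T$ are homotopically projective complexes of $U$-modules. The same is true for $K_D$ by proposition \ref{hkr}, and for $Q$ by construction. Hence the cones of $\pi_T$ and $\pi_D$ have contractible stalks.

Each $J^p$ is a product of skyscraper sheaves. Therefore the complex of $U$-linear maps from either cone to $J^p$ is acyclic over every open set. The filtration by $p$ is complete, so the same holds for $J$. Thus $\pi_T^*$ and $\pi_D^*$ are quasi-isomorphisms.

In case (i), the map $\Om(M)\to\Om(J)$ is locally a finite sum of shifts of $M\to J$. In case (ii), its sections over a small basic open set $O$ form a direct summand of a product of shifts of the quasi-isomorphism $M(O)\to J(O)$. In both cases it is a quasi-isomorphism. By proposition \ref{hkr}, the map $C(M)\to C(J)$ is locally homotopy equivalent to it. \qed

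\medskip

\noindent{\bf Remark.} If $J$ is instead an injective resolution of $M$, then $\Om(J)\to\cHom_U(Q,J)\leftarrow C(J)$ are quasi-isomorphisms for every flat $E$. This variant also gives the formality in case (i) on an arbitrary ringed site, the setting of \cite{CRV}. Indeed, our constructions commute with sheafification, and theorem \ref{main} for a point applies to the sections over every object on which $E$ is free of finite rank.

\subsection{Quantization of Poisson Lie algebroids}

Let $X$ be a point; for instance, $A$ and $E$ may be the global sections of a smooth Lie algebroid. A \emph{formal Poisson structure} is a Maurer--Cartan element of $\hbar T[[\hbar]]$. A \emph{deformation} is an element $1\otimes1+P$, where $P$ is a Maurer--Cartan element of $\hbar D[[\hbar]]$. Both are considered up to gauge equivalence.

\begin{cor}\label{quant}
For every flat Lie--Rinehart algebra there is a bijection between classes of formal Poisson structures and classes of deformations. It is natural for all morphisms. If $E$ is projective and $\pi$ corresponds to $P$, then for every $U$-module $M$ the complexes
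\[
\big(\Om(M)[[\hbar,u]],\ l_\pi+u\de\big)\qquad\text{and}\qquad\big(C(M)[[\hbar,u]],\ b+L_P+uB\big)
\]
are quasi-isomorphic over $k[[\hbar,u]]$.
\end{cor}

\begin{proof}
A filtered quasi-isomorphism of complete filtered $L_\infty$-algebras induces a bijection on equivalence classes of Maurer--Cartan elements \cite{DR}. We apply this to
\[
\hbar T[[\hbar]]\longleftarrow\hbar G[[\hbar]]\longrightarrow\hbar D[[\hbar]].
\]

Gauge transformations induce isomorphisms of the complexes in the statement. So we may assume that $\pi$ and $P$ are the images of one Maurer--Cartan element of $\hbar G[[\hbar]]$. Twist the diagram of corollary \ref{cyclic} by this element. Its arrows are quasi-isomorphisms modulo $(\hbar,u)$, and hence quasi-isomorphisms by completeness.
\end{proof}

For smooth Lie algebroids, a classification of this kind and the case $u=0$, $M=A$ are in \cite{C,CDH}. Corollary \ref{quant} adds infinite rank, negative cyclic homology and naturality. For example, naturality for the anchor $\rho$ says that the star product induced by the quantization of $\pi$ is equivalent to the quantization of $\rho(\pi)$.

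\section{Formality theorems for differential graded Lie algebroids}

Let $X$ be a point. A \emph{DG Lie algebroid} is a $\mathbb Z$-graded Lie--Rinehart algebra $(A,E)$ with a differential $q$ that is a derivation of all four operations. We make no boundedness assumption. The objects of section 1 become double complexes $W^{n,j}$, where $n$ is the degree used so far and $j$ is the internal degree. We totalize them by
\[
\operatorname{Tot}^mW=\bigcup_{s}\ \prod_{n\le s}W^{n,m-n}.
\]
For $T$ and $D$ this is the direct sum, and for $\Om(M)$ and $C(M)$ it is the direct product. These are the conventions of \cite{LSX2}.

\begin{thm}\label{dg}
Let $(A,E)$ be a DG Lie algebroid. If $E$ is flat as a graded $A$-module, the homotopy Gerstenhaber algebras $\operatorname{Tot}T$ and $\operatorname{Tot}D$ are quasi-isomorphic. If $E$ is projective as a graded $A$-module and $M$ is a DG $U$-module, the homotopy calculi
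\[
(\operatorname{Tot}T,\operatorname{Tot}\Om(M))\qquad\text{and}\qquad(\operatorname{Tot}D,\operatorname{Tot}C(M))
\]
are quasi-isomorphic. The quasi-isomorphisms are functorial as in theorems \ref{main} and \ref{chains}.
\end{thm}

\begin{proof}
Carry out the constructions of section 3 in the symmetric monoidal category of complexes instead of vector spaces, and put $N=\Hom_U(Q,M)$. The spaces $\Xi$ and $Z_j$ are stable under $q$. So $G$, $Q$ and $N$ are double complexes, and all our arrows commute with $q$.

We must show that the arrows commute with the differential in the $n$-direction and are quasi-isomorphisms for it. These assertions do not involve $q$, so we may forget $q$. The proofs of sections 1--4 then apply to graded vector spaces, with the Koszul sign rule. Every degree argument in them concerns $n$ alone. The constants in lemma \ref{twist} depend only on $\alpha$, and we already know that they vanish.

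The functor $\operatorname{Tot}$ is lax symmetric monoidal, because its elements are bounded above in $n$. Hence it preserves $\bP$-algebras and their morphisms. It also sends a double complex that is exact in the $n$-direction to an acyclic complex. Indeed, the top component of a cocycle is closed in that direction, so it can be removed by a coboundary. Repeating this gives a series that converges in $\operatorname{Tot}$. Applying this to the cones of our arrows proves the theorem.
\end{proof}

For the tangent algebroid of a DG manifold, theorem \ref{dg} shows that the two calculi whose cohomologies are identified in \cite{LSX2} are already equivalent as homotopy calculi.

\section{Concluding remarks}

Our quasi-isomorphisms induce the Hochschild--Kostant--Rosenberg maps on cohomology sheaves. We have not computed the maps they induce on hypercohomology, or on total cohomology in the DG case. For the morphisms of Kontsevich and Shoikhet these maps involve the square root of the Todd class \cite{CRV,LSX2}, and our results do not recover those explicit formulas. We expect a similar correction here, depending on the choice of $\alpha$.

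Corollary \ref{quant} gives the cyclic formality that \cite{CDH} proposes as the basis of an algebraic index theorem for Poisson Lie algebroids. To obtain such a theorem one still has to identify the characteristic class that compares this quasi-isomorphism with reduction modulo $\hbar$.

\end{document}
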